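\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\zt}{\zeta}
\newcommand{\La}{\Lambda}
\newcommand{\tp}{\otimes}
\newcommand{\Exc}{\sqrt[\Z]{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Twisting functors and quantum conjugacy classes}
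\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To quantize equivariant vector bundles on the conjugacy class of a semi-simple element $t$ of a simple
complex group, Mudrov introduced a category $\Oc_q(t)$ of $U_q(\g)$-modules. For $\g$ of classical type
and almost all $q$ outside an explicit set $\Exc$, he proved that it is semi-simple and found its simple objects.
We give a short proof of this theorem by means of a twisting functor and the quantum Casimir operator.
The proof works for every simple $\g$ and every $q\notin\Exc$.
\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37.}

\tableofcontents

\section{Introduction}

The subject of this paper is the category $\Oc_q(t)$ that Mudrov \cite{M} attached to a point $t$ of a maximal torus
of a simple complex algebraic group $G$. Its objects are the submodules in tensor products of a certain
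base module $M_\la$ with finite dimensional modules over the quantum group $U_q(\g)$, where $\g=\mathrm{Lie}(G)$.
They represent quantized equivariant vector bundles on the conjugacy class of $t$.
Particular classes were treated earlier, e.g. in \cite{M2,JM}.

Let $\kk\subset\g$ be the centralizer of $t$. The main theorem of \cite{M}, Theorem 5.9, states that
$\Oc_q(t)$ is semi-simple and that its simple objects are the irreducible modules of highest weights $\la+\xi$,
where $\xi$ runs over the $\kk$-dominant integral weights of $\g$.
Theorem 5.6, Proposition 5.10 and Corollary 5.11 of \cite{M} identify these modules
with generalized parabolic Verma modules and give their characters. All this is obtained for $\g$ of classical type
and for $q$ outside the union of an explicit set $\Exc$ and an unspecified finite set.

We prove these statements in Theorems \ref{irred} and \ref{main} for every simple $\g$, exceptional types included,
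and every $q\notin\Exc$. In particular, for $t$ of finite order they hold whenever $q$ is not a root of unity.

The difficulty is that a simple root $\al$ of $\kk$ need not be simple in $\g$. The corresponding relation in $M_\la$
is then given by a Shapovalov element instead of a Chevalley generator.
In \cite{M} these elements are computed from the inverse Shapovalov form and their limit at $q=1$ is examined type by type;
see \cite{M3} for a further study. The proof goes on to regularize the extremal projector, to verify the complete reducibility
criterion of \cite{M1}, and to compare dimensions with the classical case.

We need none of these steps, and $q$ stays fixed throughout. Instead we move $\al$ to a simple root of $\g$
by reflections in roots that do not belong to the centralizer. Each reflection lifts to an exact functor that
preserves Verma modules and irreducible modules. After the move, the Shapovalov element is a power of a Chevalley generator,
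and the theory of $U_q(\mathfrak{sl}_2)$ applies. The same functors confine the composition factors of a Verma module to the
cone of positive roots of $\kk$, and there the Casimir operator separates $\kk$-dominant weights. What remains is the usual
algebraic proof of Weyl's character formula and complete reducibility theorem.
The only facts we quote about $U_q(\g)$ are the textbook ones listed in Section \ref{basics}.
They include neither the Shapovalov determinant nor the Harish-Chandra isomorphism.

The method comes from the theory of Kac--Moody algebras. Kashiwara and Tanisaki \cite{KT} used reflections in non-integral simple
roots in the form of the functor of Enright and Deodhar \cite{En,De}.
The closest model for our argument is the work of Gorelik and Serganova \cite{GS}, who apply that functor to prove a character formula
and semi-simplicity for their snowflake modules. Character formulas of this shape appear in \cite{KW}.
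The Casimir argument is due to Kac \cite[Ch.~9, 10]{K}; for its quantum version see \cite{L,T}.
The functor we use is Arkhipov's twisting functor \cite{Ar}. It was quantized by Andersen \cite{An} and applied by Pedersen \cite{P}
to Verma modules of arbitrary highest weight. We prove the properties we need directly.
Our contribution is to adapt these ideas to $\Oc_q(t)$.

The results for Lie algebras do not themselves cover $\Oc_q(t)$, since a subsystem such as $D_n\subset B_n$ is not the integral root system of
any classical weight. This feature of the quantum case is studied by Futorny and Liu \cite{FL}. For $q$ an indeterminate,
they describe blocks of the quantum category $\Oc$ in the manner of Soergel, using Jantzen's deformation theory and translation functors.
We do not rely on that theory.

Section \ref{prelim} fixes notation, Section \ref{twist} constructs the functors, and Section \ref{categories} proves the theorems.
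In Section \ref{bundles} we recall how they produce projective modules over the quantized coordinate ring.
The star product, a further application of semi-simplicity developed in \cite[Section 6]{M}, is not revisited here.

\section{Preliminaries}\label{prelim}

The ground field is $\C$, and $q\in\C^\times$ is not a root of unity.

\subsection{The quantum group and its category $\Oc$}\label{basics}

Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$, root system $\Rm$, positive roots $\Rm^+$, simple roots $\Pi$
and Weyl group $W$. Denote by $\La$ the weight lattice, by $\Gamma$ the root lattice, by $\Gamma_+$ the monoid generated by $\Pi$,
and by $\rho$ the half-sum of positive roots. We normalize the inner product by $(\al,\al)=2$ for short roots, so that $(\La,\Gamma)\subset\Z$,
and put $q_\al=q^{(\al,\al)/2}$. Another normalization would only rename the parameter.

The quantum group $U=U_q(\g)$ has generators $e_\bt,f_\bt$, $\bt\in\Pi$, and $K_\gm=q^{h_\gm}$, $\gm\in\Gamma$,
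with the relations of \cite[4.3]{J}. It has an anti-automorphism that interchanges $e_\bt$ with $f_\bt$ and fixes $K_\gm$.

A weight is a homomorphism $\zt\colon\Gamma\to\C^\times$. We write the group of weights additively and denote the value of $\zt$ at $\gm$
by $q^{(\zt,\gm)}$. This is the scalar by which $K_\gm$ acts on the weight space $N[\zt]$ of a module $N$.
The group of weights contains $\La$ and is acted upon by $W$. Put $w\cdot\zt=w(\zt+\rho)-\rho$.
A non-zero weight vector killed by all $e_\bt$ is called extremal.
The Verma module of highest weight $\zt$ is denoted by $\tilde M_\zt$ and its irreducible quotient by $L(\zt)$.
The character of $N$ is $\ch N=\sum_\zt\dim N[\zt]\,\ex^\zt$.

We use four standard facts.
\begin{enumerate}
\item[(A)] \emph{PBW theorem}, \cite[\S1]{DCK}, \cite[Ch.~4, 8]{J}. The algebra $U$ is a Noetherian domain with a triangular decomposition, and
$\ch\tilde M_\zt=\ex^\zt/D$, where $D=\prod_{\al\in\Rm^+}(1-\ex^{-\al})$.

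\item[(B)] \emph{Rank one theory}, \cite[Ch.~1, 2]{J}. For $\bt\in\Pi$ and $k\geqslant 1$,
\begin{equation}\label{sl2}
[e_\bt,f_\bt^k]=\frac{q_\bt^k-q_\bt^{-k}}{(q_\bt-q_\bt^{-1})^2}\,f_\bt^{k-1}\bigl(q_\bt^{1-k}K_\bt-q_\bt^{k-1}K_\bt^{-1}\bigr).
\end{equation}
Suppose that $e_\bt$ and $f_\bt$ are locally nilpotent on a weight module over the subalgebra generated by $e_\bt,f_\bt,K_\bt^{\pm1}$.
Then the eigenvalues of $K_\bt$ are of the form $\epsilon q_\bt^n$ with $\epsilon=\pm1$ and $n\in\Z$, and $n\geqslant0$ on $\ker e_\bt$.
For $n\geqslant0$ the operator $f_\bt^n$ maps the eigenspace of $\epsilon q_\bt^n$ bijectively onto that of $\epsilon q_\bt^{-n}$.

\item[(C)] \emph{Lusztig automorphism}, \cite[8.14]{J}. For $\bt\in\Pi$ there is an algebra automorphism $\tau_\bt$ of $U$ with
$\tau_\bt(K_\gm)=K_{s_\bt\gm}$ and $\tau_\bt(e_\bt)=-f_\bt K_\bt$. It takes elements of weight $\gm$ to elements of weight $s_\bt\gm$.

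\item[(D)] \emph{Casimir operator}, \cite[6.1]{L}; see \cite{T} for numerical $q$.
There is a series $\Omega=\sum_{\gm\in\Gamma_+}\Omega_\gm$ of elements of $U$ of weight zero such that $\Omega f_\bt=f_\bt K_\bt^2\Omega$ for all $\bt\in\Pi$.
Here $\Omega_0=1$, and $\Omega_\gm$ lies in the left ideal generated by the monomials of weight $\gm$ in the $e_\bt$.
Thus $\Omega$ acts on Verma modules and their subquotients and fixes extremal vectors.
\end{enumerate}

By (D) and induction on the height of $\gm\in\Gamma_+$,
\begin{equation}\label{casimir}
\Omega \ \text{ acts on }\ \tilde M_\zt[\zt-\gm]\ \text{ as the scalar }\ q^{2(\zt+\rho,\gm)-(\gm,\gm)}.
\end{equation}

Let $\Oc$ be the category of weight modules having a finite filtration with factors of highest weight.
Their weight spaces are finite dimensional. The category is closed under subquotients, because $U$ is Noetherian.
It is also closed under tensor product with objects of $\Fin_q(\g)$, the finite dimensional modules with weights in $\La$.
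Denote by $\Oc[\zt]$ the full subcategory of modules with weights in $\zt+\La$. The integral roots of $\zt$ form the set
$$
\Rm(\zt)=\{\al\in\Rm \mid q^{2(\zt,\al)}\in q_\al^{2\Z}\},\qquad \Rm^+(\zt)=\Rm(\zt)\cap\Rm^+.
$$
The set $\Rm(\zt)=-\Rm(\zt)$ depends only on $\zt+\La$, and $\Rm(w\zt)=w\Rm(\zt)$.

\subsection{Base weights and the category $\Oc_q(t)$}

In this subsection we recall the definitions of \cite{M}. Fix a point $t$ of the maximal torus of $G$ with Lie algebra $\h$.
Its centralizer $\kk\supset\h$ has the root system $\Rm_\kk=\{\al\in\Rm\mid\al(t)=1\}$.
Let $\Pi_\kk$ be the basis of $\Rm^+_\kk=\Rm_\kk\cap\Rm^+$, let $\kappa$ be the half-sum of $\Rm_\kk^+$, and let $W_\kk$ be the Weyl group of $\kk$. Put
$$
\La^+_\kk=\{\xi\in\La\mid(\xi,\al^\vee)\geqslant0\ \text{ for all }\al\in\Pi_\kk\}.
$$
This set is written $\La_\kk^+\cap\La_\g$ in \cite{M}. For $\xi\in\La^+_\kk$, let $X_\xi$ be the irreducible $\kk$-module of highest weight $\xi$.

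Fix a base weight for $t$, that is, a weight $\la$ such that
\begin{equation}\label{base}
q^{2(\la+\rho,\gm)}=\gm(t)\,q^{(2\kappa,\gm)}
\end{equation}
for all $\gm\in\Pi$, and hence for all $\gm\in\Gamma$.

The set $\Exc$ consists of the roots of unity and of those $q$ for which $\al(t)\in q_\al^\Z$ for some $\al\in\Rm\setminus\Rm_\kk$.
\emph{From now on $q\notin\Exc$.} For a root $\al$, formula (\ref{base}) reads $q^{2(\la+\rho,\al)}=\al(t)q_\al^{(2\kappa,\al^\vee)}$.
The number $(2\kappa,\al^\vee)$ is an integer, and it is even if $\al\in\Rm_\kk$. Therefore
\begin{equation}\label{integral}
\Rm(\la)=\Rm_\kk.
\end{equation}

\begin{definition}\label{defn}
For $\xi\in\La_\kk^+$, the generalized parabolic Verma module $M_{\la,\xi}$ is the quotient of $\tilde M_{\la+\xi}$ by the submodule
generated by the extremal vectors of weights $\la+\xi-m_\al\al$, where $\al\in\Pi_\kk$ and $m_\al=(\xi,\al^\vee)+1$.
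The base module is $M_\la=M_{\la,0}$. The category $\Oc_q(t)$ is the full subcategory of $\Oc$ formed by the modules
that embed in $V\tp M_\la$ for some $V\in\Fin_q(\g)$.
\end{definition}

These extremal vectors exist and are unique up to scalars, as we shall see in Proposition \ref{rank-one}.

\section{Twisting functors}\label{twist}

In this section we lift certain elements of $W$ to exact functors and show that these elements
suffice to make any root from $\Pi_\kk$ simple.

\subsection{Reflection in a non-integral simple root}

Fix $\bt\in\Pi$ and write $f=f_\bt$, $s=s_\bt$.

\begin{lemma}\label{ore}
For all $u\in U$ and $k\geqslant0$, one has $f^nu\in Uf^k$ and $uf^n\in f^kU$ if $n$ is large.
\end{lemma}
\begin{proof}
The elements $u$ that have this property for all $k$ form a subalgebra. It obviously contains $f$, all $K_\gm$, and $e_\al$ with $\al\neq\bt$.
It contains $e_\bt$ by (\ref{sl2}). For $\al\ne\bt$, the Serre relation expresses $f^nf_\al$ through $f^jf_\al f^{n-j}$, and
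$f_\al f^n$ through $f^{n-j}f_\al f^j$, with $j\leqslant-(\al,\bt^\vee)$. So it contains $f_\al$ as well.
\end{proof}

Thus the powers of $f$ form an Ore set, with localization $U_f=\bigcup_kf^{-k}U=\bigcup_kUf^{-k}$.
Since $[e_\bt,f^{-k}]=-f^{-k}[e_\bt,f^k]f^{-k}$, formula (\ref{sl2}) holds in $U_f$ for all $k\in\Z$.
For a module $N$ put $N_f=U_f\tp_UN$. Define $FN$ to be the cokernel of $N\to N_f$, on which $u\in U$ acts as $\tau_\bt(u)$.
A vector of weight $\eta$ in the cokernel has weight $s\eta$ in $FN$.

\begin{propn}\label{reflection}
Suppose that $\bt\notin\Rm(\zt)$. Then $F$ is an exact functor $\Oc[\zt]\to\Oc[s\zt]$, and
$$
F\tilde M_\eta\simeq\tilde M_{s\cdot\eta},\qquad FL(\eta)\simeq L(s\cdot\eta)\qquad\text{for all }\eta\in\zt+\La.
$$
\end{propn}
\begin{proof}
Let $N\in\Oc[\zt]$. If a non-zero weight vector $v\in N$ were killed by $f$, the vectors $e_\bt^kv$ would span a finite dimensional
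space stable under $e_\bt$, $f$ and $K_\bt$. By (B), this contradicts $\bt\notin\Rm(\zt)$.
So $f$ is injective on $N$, and $N\subset N_f$. Localization is exact, hence $N\mapsto N_f/N$ is exact on $\Oc[\zt]$ by the snake lemma, and so is $F$.

Suppose that $N$ is generated by an extremal vector $v$ of weight $\eta$. The weights of $N_f$ lie in $\eta-\Gamma_++\Z\bt$.
The vector $f^{-1}v$ has weight $\eta+\bt$, so it is not in $N$. Its image $v'\in FN$ has weight $s(\eta+\bt)=s\cdot\eta$.
This image is extremal. Indeed, $\tau_\bt(e_\bt)f^{-1}v\in\C v\subset N$. For a simple root $\al\neq\bt$, the vector $\tau_\bt(e_\al)f^{-1}v$ is zero, because its weight
lies in $\eta+\al+\Z\bt$. Furthermore, $N_f=\bigcup_kUf^{-k}v$, and for $k\geqslant1$ the vector $e_\bt f^{-k}v$ is a non-zero multiple of $f^{-k-1}v$,
by (\ref{sl2}) and the assumption on $\bt$. Hence $v'$ generates $FN$.
We have shown that $F$ takes modules of highest weight $\eta$ to modules of highest weight $s\cdot\eta$.
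By exactness it takes $\Oc[\zt]$ to $\Oc[s\zt]$. As $\bt\notin\Rm(s\zt)$, it can be applied twice.

Next we compute characters. For $N\in\Oc[\zt]$ put $\chi(N)=(1-\ex^{-\bt})\ch N=\ch(N/fN)$; this series determines $\ch N$.
The factors $f^{-k}N/f^{1-k}N$, $k\geqslant1$, of $N_f/N$ have characters $\ex^{k\bt}\chi(N)$. Hence $\ch FN=\sum_{k\geqslant1}\ex^{-k\bt}s\chi(N)$, that is,
$$
\chi(FN)=\ex^{-\bt}s\chi(N).
$$
It follows that $\ch FFN=\ch N$. Since $s$ permutes $\Rm^+\setminus\{\bt\}$, it also follows that $\ch F\tilde M_\eta=\ch\tilde M_{s\cdot\eta}$.

The module $F\tilde M_\eta$ is a quotient of $\tilde M_{s\cdot\eta}$ with the same character, so they are isomorphic.
The module $FFL(\eta)$ is of highest weight $\eta$ and has the character of $L(\eta)$, so it is irreducible.
As $F$ is exact and kills no non-zero module, $FL(\eta)$ is irreducible too.
\end{proof}

\subsection{Making a root of $\kk$ simple}

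\begin{corollary}\label{Fw}
Suppose that $w\in W$ satisfies $w\Rm^+(\zt)\subset\Rm^+$. Then there is an exact functor $F_w\colon\Oc[\zt]\to\Oc[w\zt]$ that takes
$\tilde M_\eta$ to $\tilde M_{w\cdot\eta}$ and $L(\eta)$ to $L(w\cdot\eta)$ for all $\eta\in\zt+\La$.
\end{corollary}
\begin{proof}
Use induction on the length of $w$. Write $w=w's_\bt$ with $\bt\in\Pi$ and $w'$ shorter than $w$. The root $w\bt$ is negative, so $\bt\notin\Rm(\zt)$.
Then $\Rm^+(s_\bt\zt)=s_\bt\Rm^+(\zt)$, and $w'$ satisfies the hypothesis for $s_\bt\zt$. Compose $F_{w'}$ with the functor of Proposition \ref{reflection}.
\end{proof}

Put $W^\kk=\{w\in W\mid w\Rm_\kk^+\subset\Rm^+\}$. For $w\in W^\kk$ we have $\Rm^+(\la)=\Rm^+_\kk$ and $\Rm^+(w\la)=w\Rm_\kk^+$, by (\ref{integral}).
So the corollary provides functors in both directions,
$$
F_w\colon\Oc[\la]\to\Oc[w\la],\qquad F_{w^{-1}}\colon\Oc[w\la]\to\Oc[\la].
$$
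The next lemma is known, cf. \cite[Section 1]{GS}.

\begin{lemma}\label{simple}
For each $\al\in\Pi_\kk$ there is $w\in W^\kk$ such that $w\al\in\Pi$.
\end{lemma}
\begin{proof}
Choose $w\in W^\kk$ with $w\al$ of minimal height, and $\bt\in\Pi$ with $(w\al,\bt)>0$.
Then $\bt\in w\Rm^+_\kk$, since otherwise $s_\bt w$ would be in $W^\kk$ and give a smaller height.
As $\bt$ is not a sum of two positive roots, it belongs to $w\Pi_\kk$. Distinct elements of $w\Pi_\kk$ have non-positive inner product, whence $\bt=w\al$.
\end{proof}

\section{Generalized parabolic categories}\label{categories}

We now apply the functors $F_w$ in two ways. Taken all together, they restrict the composition factors of Verma modules.
Taken one at a time, they reduce questions about a root from $\Pi_\kk$ to rank one.

\subsection{Composition factors of Verma modules}

For $\mu,\nu\in\La$ write $\nu\preceq\mu$ if $\mu-\nu$ is a linear combination of $\Pi_\kk$ with non-negative rational coefficients and
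$|\nu+\kappa|=|\mu+\kappa|$. This is a partial order. Each $\mu$ has finitely many predecessors, as they are lattice points on a sphere. Moreover,
\begin{equation}\label{incomparable}
\nu\preceq\mu\ \text{ and }\ \mu,\nu\in\La_\kk^+\quad\Longrightarrow\quad\nu=\mu.
\end{equation}
Indeed, $(\mu-\nu,\mu+\nu+2\kappa)=0$, while $(\al,\mu+\nu+2\kappa)>0$ for all $\al\in\Pi_\kk$.

\begin{propn}\label{linkage}
Let $\mu,\nu\in\La$. If $L(\la+\nu)$ is a subquotient of $\tilde M_{\la+\mu}$, then $\nu\preceq\mu$.
\end{propn}
\begin{proof}
Put $\gm=\mu-\nu\in\Gamma_+$. For every $w\in W^\kk$, the functor $F_w$ makes $L\bigl(w\cdot(\la+\nu)\bigr)$ a subquotient of $\tilde M_{w\cdot(\la+\mu)}$.
Hence $w\gm\in\Gamma_+$.

Let $x$ be a vector in the real span of $\Rm$, orthogonal to no root, with $(x,\al)>0$ for all $\al\in\Pi_\kk$. Choose $w\in W$ such that $wx$ is dominant for $\g$.
Then $w\in W^\kk$, because $(w\al,wx)>0$ for all $\al\in\Rm_\kk^+$. Therefore $(\gm,x)=(w\gm,wx)\geqslant0$.
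Such $x$ are dense in the dominant chamber of $\kk$. So $\gm$ lies in the dual cone, which is spanned by $\Pi_\kk$.
Its coefficients are rational because $\gm\in\Gamma$ and $\Pi_\kk$ is linearly independent.

Thus a positive multiple of $\gm$ is a sum of roots of $\kk$, and $\gm(t)$ is a root of unity.
The operator $\Omega$ fixes the highest vector of $L(\la+\nu)$. By (\ref{casimir}) and (\ref{base}), this means that
$$
\gm(t)\,q^n=1,\qquad\text{where}\quad n=(2\mu+2\kappa-\gm,\gm)=|\mu+\kappa|^2-|\nu+\kappa|^2\in\Z.
$$
Since $q$ is not a root of unity, $n=0$.
\end{proof}

Every non-zero subquotient of $\tilde M_{\la+\mu}$ has an extremal vector, whose weight must be $\la+\nu$ with $\nu\preceq\mu$.
So the length of $\tilde M_{\la+\mu}$ is at most $\sum_{\nu\preceq\mu}\dim\tilde M_{\la+\mu}[\la+\nu]$, and all modules in $\Oc[\la]$ have finite length.
Their composition factors are determined by their characters, since the $\ch L(\zt)$ are linearly independent.
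Inverting a finite unitriangular matrix, we obtain in the Grothendieck group of $\Oc[\la]$
\begin{equation}\label{expansion}
[L(\la+\mu)]=\sum_{\nu\preceq\mu}c_{\mu\nu}[\tilde M_{\la+\nu}],\qquad c_{\mu\nu}\in\Z,\quad c_{\mu\mu}=1.
\end{equation}
Put $A_\mu=\sum_{\nu\preceq\mu}c_{\mu\nu}\ex^{\nu+\kappa}$, so that $\ch L(\la+\mu)=\ex^{\la}\,\ex^{-\kappa}A_\mu/D$.

Call a module in $\Oc[\la]$ \emph{dominant} if all its composition factors are of the form $L(\la+\xi)$ with $\xi\in\La^+_\kk$.

\begin{corollary}\label{dominant}
A dominant module of highest weight is irreducible. Every dominant module is completely reducible.
\end{corollary}
\begin{proof}
By Proposition \ref{linkage} and (\ref{incomparable}), all composition factors of a dominant module of highest weight $\zt$ are isomorphic to $L(\zt)$.
There is only one of them, because the weight $\zt$ has multiplicity one.

Let $N\neq0$ be dominant. Let $N^\vee$ be the direct sum of the duals of its weight spaces, made a module through the anti-automorphism $e_\bt\leftrightarrow f_\bt$.
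It has the same length and character as $N$, so it is dominant too. Take a maximal weight $\zt$ of $N$ and vectors $v\in N[\zt]$, $\varphi\in N^\vee[\zt]$ with $\varphi(v)=1$.
Both are extremal, so $Uv$ and $U\varphi$ are irreducible. The annihilator $N'\subset N$ of $U\varphi$ is therefore a maximal submodule, and it does not contain $v$.
Hence $N=Uv\oplus N'$, and induction on the length completes the proof.
\end{proof}

\subsection{Generalized parabolic Verma modules}

\begin{propn}\label{rank-one}
Let $\xi\in\La_\kk^+$, $\al\in\Pi_\kk$, and $m=(\xi,\al^\vee)+1$.
\begin{enumerate}
\item The module $\tilde M_{\la+\xi}$ has an extremal vector of weight $\la+\xi-m\al$, unique up to a scalar.
If $P_\al$ is the quotient by the submodule it generates, then $(\nu,\al^\vee)\geqslant0$ for every composition factor $L(\la+\nu)$ of $P_\al$.
\item $s_\al A_\xi=-A_\xi$.
\end{enumerate}
\end{propn}
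\begin{proof}
By Lemma \ref{simple}, choose $w\in W^\kk$ with $\bt=w\al\in\Pi$. Put $\la'=w\cdot\la$, so that $w\cdot(\la+\nu)=\la'+w\nu$ for $\nu\in\La$. By (\ref{base}),
$$
q^{2(\la'+\rho,\bt)}=q^{2(\la+\rho,\al)}=q^{(\al,\al)}=q^{2(\rho,\bt)}.
$$
Hence $\epsilon=q^{(\la',\bt)}$ equals $\pm1$, and $K_\bt$ acts on vectors of weight $\la'+w\nu$ as $\epsilon q_\bt^{(\nu,\al^\vee)}$.

Let $v$ be the highest vector of $\tilde M_{\la'+w\xi}$. By (\ref{sl2}) the vector $f_\bt^mv$ is extremal, and by (A) it generates a Verma module.
This gives an exact sequence
$$
0\to\tilde M_{\la'+w(\xi-m\al)}\to\tilde M_{\la'+w\xi}\to P\to0.
$$
Its middle term is $F_w\tilde M_{\la+\xi}$, so it has finite length. By Lemma \ref{ore}, the generator $f_\bt$ is locally nilpotent on $P$.
By (B), every composition factor $L(\la'+w\nu)$ of $P$ has $(\nu,\al^\vee)\geqslant0$.

Applying $F_{w^{-1}}$, we obtain an embedding $\tilde M_{\la+\xi-m\al}\subset\tilde M_{\la+\xi}$. Its cokernel $P_\al$ has only composition factors $L(\la+\nu)$ with $(\nu,\al^\vee)\geqslant0$.
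As $(\xi-m\al,\al^\vee)<0$, any extremal vector of weight $\la+\xi-m\al$ vanishes in $P_\al$. It is therefore proportional to the highest vector of the submodule. This proves 1).

Now apply $F_w$ to (\ref{expansion}) and take characters:
$$
\sum_\nu c_{\xi\nu}\ex^{w\nu}=D\,\ex^{-\la'}\ch L(\la'+w\xi).
$$
The module $L(\la'+w\xi)$ is a quotient of $P$, so $\ex^{-\la'}\ch L(\la'+w\xi)$ is $s_\bt$-invariant by (B). Also $s_\bt D=-\ex^\bt D$.
Hence $s_\bt$ multiplies the left-hand side by $-\ex^\bt$. Equivalently, $s_\al=w^{-1}s_\bt w$ multiplies $\sum_\nu c_{\xi\nu}\ex^\nu$ by $-\ex^\al$.
Since $s_\al\kappa=\kappa-\al$, this proves 2).
\end{proof}

\begin{thm}\label{irred}
Let $\g$ be any simple Lie algebra and $q\notin\Exc$. For every $\xi\in\La_\kk^+$ the module $M_{\la,\xi}$ is irreducible, and
\begin{equation}\label{character}
\ch M_{\la,\xi}=\ch X_\xi\,\ch M_\la,\qquad \ch M_\la=\ex^\la\prod_{\al\in\Rm^+\setminus\Rm_\kk^+}(1-\ex^{-\al})^{-1}.
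\end{equation}
\end{thm}
\begin{proof}
The module $M_{\la,\xi}$ is a quotient of $P_\al$ for every $\al\in\Pi_\kk$. So it is dominant by Proposition \ref{rank-one}, 1), and
$M_{\la,\xi}=L(\la+\xi)$ by Corollary \ref{dominant}.

By Proposition \ref{rank-one}, 2), the sum $A_\xi$ is skew-invariant under $W_\kk$. Hence each $W_\kk$-orbit in its support contains a strictly $\kk$-dominant point $\nu+\kappa$.
For this point $\nu\in\La_\kk^+$ and $\nu\preceq\xi$, so $\nu=\xi$ by (\ref{incomparable}). Thus
$$
A_\xi=\sum_{w\in W_\kk}\det(w)\,\ex^{w(\xi+\kappa)}=\ex^\kappa\,\ch X_\xi\prod_{\al\in\Rm_\kk^+}(1-\ex^{-\al}),
$$
where the second equality is Weyl's formula for $\kk$. This gives (\ref{character}).
\end{proof}

\subsection{Semi-simplicity of $\Oc_q(t)$}

Each $V\in\Fin_q(\g)$ has the character of a finite dimensional $\g$-module $V_0$, and every finite dimensional $\g$-module arises in this way.
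This familiar fact also follows from the case $t=1$, $\la=0$ of Theorem \ref{irred}. We can now prove the main result.

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra, $t$ any point of the maximal torus, and $q\notin\Exc$.
\begin{enumerate}
\item The category $\Oc_q(t)$ is semi-simple.
\item Its simple objects are the modules $L(\la+\xi)=M_{\la,\xi}$, where $\xi$ runs over all of $\La_\kk^+$.
\item If $V\in\Fin_q(\g)$, $\xi\in\La_\kk^+$, and $V_0\tp X_\xi\simeq\bigoplus_iX_{\xi_i}$ over $\kk$, then
$V\tp M_{\la,\xi}\simeq\bigoplus_iM_{\la,\xi_i}$.
\end{enumerate}
\end{thm}
\begin{proof}
In the notation of 3), formula (\ref{character}) gives $\ch(V\tp M_{\la,\xi})=\sum_i\ch L(\la+\xi_i)$.
So the composition factors of $V\tp M_{\la,\xi}$ are the $L(\la+\xi_i)$. This module is dominant, and Corollary \ref{dominant} proves 3).

Take $\xi=0$. Then every submodule of $V\tp M_\la$ is a direct summand and a finite direct sum of irreducible modules $M_{\la,\xi_i}$.
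This proves 1) and shows that all simple objects are as in 2).

Conversely, given $\xi\in\La_\kk^+$, let $V_0$ be the irreducible $\g$-module whose highest weight is the dominant element of $W\xi$.
For $\al\in\Rm^+_\kk$ we have $|\xi+\al|>|\xi|$, so $\xi+\al$ is not a weight of $V_0$. Hence a vector of weight $\xi$ in $V_0$ generates
$X_\xi$ over $\kk$, and $M_{\la,\xi}$ embeds in $V\tp M_\la$ by 3).
\end{proof}

For $q$ not a root of unity, the condition $q\notin\Exc$ was used only through (\ref{integral}). Some condition of this kind is necessary.
For instance, let $\g=\mathfrak{sl}_2$ and $\al(t)=q^{2m}$ with $m\geqslant1$. Then $M_\la$ is a reducible Verma module, and $\Oc_q(t)$ is not semi-simple.

\section{Quantum vector bundles}\label{bundles}

We conclude by recalling, after \cite[Section 6]{M}, how Theorem \ref{main} yields vector bundles at a fixed value of $q$.
Take $G$ simply connected, so that the centralizer $G_t$ of $t$ is connected. The conjugacy class of $t$ is $G/G_t$.

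For $N\in\Oc_q(t)$, endow $\Hom_\C(M_\la,N)$ with the adjoint action of $U$. Let $H(N)$ be the sum of its submodules that belong to $\Fin_q(\g)$.
Under composition of maps, $\mathcal{A}=H(M_\la)$ is a $U$-module algebra and $H(N)$ is an equivariant right $\mathcal{A}$-module.

\begin{corollary}
Let $q\notin\Exc$ and $\xi\in\La_\kk^+$. Then the $\mathcal{A}$-module $H(M_{\la,\xi})$ is finitely generated and projective.
The multiplicity of an irreducible $V\in\Fin_q(\g)$ in it equals the multiplicity of $V_0$ in the space of regular sections of the bundle $G\times_{G_t}X_\xi$.
In particular, $\mathcal{A}$ has the same multiplicities as $\C[G/G_t]$.
\end{corollary}
\begin{proof}
For $V\in\Fin_q(\g)$ we have $\Hom_\C(M_\la,V\tp M_\la)=V\tp\Hom_\C(M_\la,M_\la)$. As $\Fin_q(\g)$ is closed under duals and tensor products,
it follows that $H(V\tp M_\la)=V\tp\mathcal{A}$, a free module of finite rank. For a suitable $V$ it has $H(M_{\la,\xi})$ as a direct summand, by Theorem \ref{main}.
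The same theorem gives
$$
\Hom_U\bigl(V,H(M_{\la,\xi})\bigr)\simeq\Hom_U(V\tp M_\la,M_{\la,\xi})\simeq\Hom_\kk(V_0,X_\xi)
$$
for all $V\in\Fin_q(\g)$. By Frobenius reciprocity, the dimension of the last space is the classical multiplicity.
\end{proof}

\end{document}
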